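\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prior}{Theorem}
\renewcommand{\theprior}{\Alph{prior}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[One Bit Embeddings]{Sharp Bounds for One Bit Embeddings into the Hamming Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find, up to absolute constants, the number of gaussian one bit measurements needed to embed a subset $K$ of the sphere into the Hamming cube with additive error $\delta$. The map
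\[
x\mapsto\bigl[\sgn\ip{x}{g_j}\bigr]_{j=1}^m
\]
has the $\delta$-RIP on $K$ precisely when $m\gtrsim\delta^{-2}H_\delta(K)^2$, where $H_\delta(K)$ is the width of $K$ for the hemisphere process smoothed at scale $\delta$. This proves the conjecture of Bilyk and Lacey that $m\gtrsim\delta^{-2}H(K)^2$ suffices, $H(K)$ being the hemisphere mean width. It also shows that $m\gtrsim\delta^{-3}\omega(K)^2$ suffices, $\omega(K)$ being the gaussian mean width; the previous power was $\delta^{-4}$. Finally, the power $\delta^{-3}$ cannot be improved by any map into the Hamming cube. This disproves the conjecture of Plan and Vershynin for arbitrary hyperplanes, which had been refuted for random ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

This paper concerns the number of bits needed to record the geometry of a subset $K$ of the unit sphere $\Sn\subset\R^{n+1}$. The sphere carries the normalized geodesic distance $d(x,y)=\pi^{-1}\arccos\ip xy$, which satisfies
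\begin{equation}\label{e:euclid}
2d(x,y)\le|x-y|\le\pi d(x,y).
\end{equation}
The Hamming cube $\{-1,1\}^m$ carries the metric $d_H$, the proportion of coordinates at which two points disagree. Throughout, $K$ is compact and has at least two points, and $D$ is its $d$-diameter. The constants $c$, $C$, and those implicit in $\lesssim$ and $\simeq$, are absolute. The letter $\gamma$ denotes a standard gaussian vector of the appropriate dimension.

\begin{definition}
A map $f:K\to\{-1,1\}^m$ has the \emph{$\delta$-RIP} (restricted isometry property) if $|d_H(f(x),f(y))-d(x,y)|\le\delta$ for all $x,y\in K$.
\end{definition}

The main example comes from one bit sensing \cite{BB,JLBB}. For independent standard gaussian vectors $g_1,\dots,g_m$ in $\R^{n+1}$, the \emph{one bit map} is
\[
\varphi(x)=\bigl[\sgn\ip{x}{g_j}\bigr]_{j=1}^m .
\]
If $\ip x{g_j}=0$ we use the sign of the first non-zero coordinate of $x$, so that $\varphi(-x)=-\varphi(x)$. None of the estimates depend on this choice. Put
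\[
\hat d(x,y)=d_H(\varphi(x),\varphi(y)),\qquad
\Delta_m(K)=\sup_{x,y\in K}|\hat d(x,y)-d(x,y)| .
\]
The hyperplane $g_j^\perp$ separates $x$ from $y$ with probability $d(x,y)$, so $m\hat d(x,y)$ is binomial with mean $md(x,y)$. The problem is to decide for which $m$ one has $\Delta_m(K)\le\delta$.

Two measures of the size of $K$ have been proposed for this purpose. They are the \emph{gaussian mean width} and the \emph{hemisphere mean width},
\[
\omega(K)=\E\sup_{x,y\in K}\ip{\gamma}{x-y},\qquad H(K)=\E\sup_{x,y\in K}(G_x-G_y).
\]
Here $G$ is the hemisphere process, the centered gaussian process with $\E G_x^2=\frac14$ and $\E(G_x-G_y)^2=d(x,y)$. Bilyk and Lacey \cite{BL} introduced $H(K)$ and proved the following.

\begin{prior}\label{t:BL}
If $m\ge C\delta^{-2}H(K)^2$, then some map $K\to\{-1,1\}^m$ has the $\delta$-RIP. If $K$ is the set of $s$-sparse unit vectors and $m\ge C\delta^{-2}s\log_+\frac ns$, then $\varphi$ itself has the $\delta$-RIP with high probability.
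\end{prior}

Their map for general $K$ first rounds $x$ to a net. They conjectured \cite[\S3.2]{BL} that the rounding is unnecessary, so that $\varphi$ has the $\delta$-RIP whenever $m\gtrsim\delta^{-2}H(K)^2$.

In terms of $\omega(K)$, Plan and Vershynin \cite{PV} showed that $\varphi$ succeeds with about $\delta^{-6}\omega(K)^2$ measurements. They conjectured that about $\delta^{-2}\omega(K)^2$ suitably chosen hyperplanes always suffice. The best general upper bound known to us is due to Oymak and Recht \cite{OR}. Below, $N(K,\epsilon)$ is the Euclidean covering number and $B$ is the unit ball.

\begin{prior}\label{t:OR}
Let $\epsilon=c\delta/\sqrt{\log(1/\delta)}$. The map $\varphi$ has the $\delta$-RIP with high probability if
\[
m\gtrsim\delta^{-2}\log N(K,\epsilon)+\delta^{-3}\omega\bigl((K-K)\cap\epsilon B\bigr)^2,
\]
and in particular if $m\gtrsim\delta^{-4}\log(1/\delta)\,\omega(K)^2$.
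\end{prior}

They remove the last logarithm by a sketching argument. A dependence $\delta^{-3}\log(1/\delta)$ was known for weaker properties, in which distances are preserved only up to multiplicative factors \cite{OR,DM}. For the related empirical process indexed by half-spaces, Bartl and Mendelson \cite{BM} gave upper and lower bounds that agree up to logarithms for large $m$.

In the other direction, Dirksen, Mendelson and Stollenwerk \cite{DMS} showed that the power $\delta^{-3}$ is needed when a convex body is cut by randomly shifted gaussian hyperplanes. Dirksen and Strachan \cite{DS} then found a subset of the sphere on which $\varphi$ needs $\delta^{-3}\omega(K)^2$ measurements. Chen, Mazumdar and Yuan \cite{CMY} obtained this power, up to logarithms, for approximately sparse vectors and a class of subgaussian matrices. These lower bounds concern random hyperplanes and particular classes of sets.

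We give a condition on $m$ that is both necessary and sufficient. It involves a width that interpolates between the two above.

\begin{definition}\label{d:smooth}
For $\delta>0$, the \emph{smoothed hemisphere process} $G^\delta$ is the centered gaussian process on $\Sn$ with
\[
\E\,G^\delta_xG^\delta_y=\frac1{2\pi}\arcsin\frac{\ip xy}{\sqrt{1+\delta^2}} .
\]
We set $H_\delta(K)=\E\sup_{x,y\in K}(G^\delta_x-G^\delta_y)$.
\end{definition}

The kernel is positive semidefinite because the Taylor coefficients of $\arcsin$ are non-negative. At $\delta=0$ it is the covariance of $G$. For $\delta>0$ it is the covariance of half-spaces whose boundaries are blurred over a distance of order $\delta$, in the spirit of the soft Hamming distance of \cite{PV}.

The new width behaves like $H$ above the scale $\delta$ and like $\delta^{-1/2}\omega$ below it. To state this, call a set \emph{$\delta$-separated} if distinct points of it are at distance at least $\delta$, and write $K^z=\{x\in K: d(x,z)\le\delta\}$.

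\begin{proposition}[Two Scales]\label{p:width}
For every $\delta>0$,
\begin{equation}\label{e:compare}
H_\delta(K)\le\min\{H(K),\ \delta^{-1/2}\omega(K)\}.
\end{equation}
If $K_0$ is a maximal $\delta$-separated subset of $K$, then
\begin{equation}\label{e:twoscale}
H_\delta(K)\simeq H(K_0)+\delta^{-1/2}\max_{z\in K_0}\omega(K^z).
\end{equation}
\end{proposition}

Lower bounds must allow for one trivial exception, since $\Delta_m(\{x,-x\})=0$. Call $K$ \emph{non-degenerate} if it contains points $x,y$ with $D/4\le d(x,y)\le3/4$. This holds if $K$ is connected, or contains two orthogonal vectors, or has $D\le3/4$. It costs no generality. In a degenerate set every distance is below $1/4$ or above $3/4$. Fix $x_0\in K$ and replace $x$ by $-x$ whenever $d(x,x_0)>3/4$. This leaves $\Delta_m$ unchanged, and produces either a single point or a non-degenerate set.

Here is the main result.

\begin{theorem}[$\delta$-RIP for the One Bit Map]\label{t:RIP}
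There are constants $0<c<1<C$ such that the following hold for all $n$, all $K\subset\Sn$ and all $0<\delta<1$.
\begin{description}
\item[Sufficiency] If $m\ge C\delta^{-2}H_\delta(K)^2$, then $\varphi$ has the $\delta$-RIP on $K$ with probability at least $\max\{0.99,\,1-e^{-\delta^2m}\}$.
\item[Necessity] If $K$ is non-degenerate, $\delta\le cD$ and $m\le c\delta^{-2}H_\delta(K)^2$, then $\varphi$ fails to have the $\delta$-RIP on $K$ with probability at least $\max\{c,\,1-e^{-\delta^2m}\}$.
\end{description}
\end{theorem}

Together with \eqref{e:compare}, this gives at once the next statement.

\begin{corollary}\label{c:conj}
For every $K\subset\Sn$, the map $\varphi$ has the $\delta$-RIP on $K$ with probability at least $\max\{0.99,\,1-e^{-\delta^2m}\}$, provided that
\[
m\ge C\delta^{-2}H(K)^2\qquad\text{or}\qquad m\ge C\delta^{-3}\omega(K)^2 .
\]
\end{corollary}

The first condition is the conjecture of Bilyk and Lacey. It contains both parts of Theorem~\ref{t:BL}, since $H(K)^2\lesssim s\log_+\frac ns$ for the $s$-sparse vectors \cite{BL}. The second closes the gap between Theorem~\ref{t:OR} and the example of \cite{DS}.

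We deduce Theorem~\ref{t:RIP} from a formula for the expected distortion, valid for every $m$. As shown in \S\ref{s:width}, the equation $H_\delta(K)=\delta\sqrt m$ has a unique solution $\delta>0$. Denote it by $\delta_m(K)$.

\begin{theorem}[Expected Distortion]\label{t:E}
For every non-degenerate $K\subset\Sn$ and every $m\ge1$,
\[
\E\Delta_m(K)\simeq\min\{1,\ \omega(K),\ \delta_m(K)\}.
\]
The upper bound holds for all $K$.
\end{theorem}

The term $\omega(K)$ matters only when $\omega(K)\le 1/m$, that is, for sets so small that few hyperplanes, if any, meet them.

One might hope to do better with carefully chosen hyperplanes, or with a map that does not come from hyperplanes at all. In general one cannot. Let $m_*(K,\delta)$ be the least $m$ for which \emph{some} map $K\to\{-1,1\}^m$ has the $\delta$-RIP.

\begin{theorem}[Arbitrary Maps]\label{t:any}
Let $0<\delta\le2^{-9}$.
\begin{description}
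\item[Caps] If $n\ge2$ and $K\subset\Sn$ is a closed cap of radius $256\delta$, then
\[
m_*(K,\delta)\simeq n/\delta\simeq\delta^{-2}H(K)^2\simeq\delta^{-3}\omega(K)^2 .
\]
\item[Approximately sparse vectors] Let $K_{n,s}=\{x\in\Sn:\|x\|_1\le\sqrt s\}$. If $s\ge4$ and $n\ge s^2\delta^{-4}$, then
\[
m_*(K_{n,s},\delta)\simeq\delta^{-3}s\log n .
\]
\end{description}
\end{theorem}

So neither condition in Corollary~\ref{c:conj} can be relaxed, whatever map is used. In particular the conjecture of Plan and Vershynin is false in its original form. (Their width is $\E\sup_{x\in K}|\ip\gamma x|\le\omega(K)+1$, which is $O(\omega(K))$ for the cap once $n\ge\delta^{-2}$.) There is also a contrast with Theorem~\ref{t:BL}, by which one bit measurements are as efficient as linear ones on sparse vectors. A linear embedding of $K_{n,s}$ into $\ell^1$ with additive error $\delta$ needs only $O(\delta^{-2}s\log n)$ coordinates \cite{PV}, so on approximately sparse vectors every binary embedding loses a factor $\delta^{-1}$.

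Proposition~\ref{p:width} is proved in \S\ref{s:width}. The upper bound of Theorem~\ref{t:E} is proved in \S\ref{s:upper}, where the key step is a count of sign changes in a cap with no logarithmic loss. The lower bound, and then Theorem~\ref{t:RIP}, are proved in \S\ref{s:lower}. The proof of Theorem~\ref{t:any}, in \S\ref{s:any}, is combinatorial. The standard facts that we use, labeled (G1)--(G4) and (E1)--(E4), are stated in \S\ref{s:back}.

\section{Two Scales: Proof of Proposition~\ref{p:width}}\label{s:width}

Let $\rho_\delta(x,y)^2=\E(G_x^\delta-G_y^\delta)^2$. Differentiating the covariance with respect to the angle between $x$ and $y$ gives
\begin{equation}\label{e:rho}
\rho_\delta(x,y)^2=\frac1\pi\int_0^{\pi d(x,y)}\frac{\sin t}{\sqrt{\delta^2+\sin^2t}}\,dt .
\end{equation}
Write $d=d(x,y)$. The integrand is at most $\min\{1,t/\delta\}$. On $[\pi d/4,\pi d/2]$ we have $\sin t\ge d/2$, so there the integrand is at least $d/(2\delta+d)\ge\frac13\min\{1,d/\delta\}$. Hence
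\begin{equation}\label{e:rho2}
\tfrac1{12}\min\{d,\,d^2/\delta\}\le\rho_\delta(x,y)^2\le\min\{d,\,2d^2/\delta\}.
\end{equation}

We draw three conclusions from the comparison inequality (G1). First, the upper bound in \eqref{e:rho2} and \eqref{e:euclid} give \eqref{e:compare}. Second, \eqref{e:rho} shows that $\rho_{\lambda\delta}^2\le\rho_\delta^2\le\lambda\rho_{\lambda\delta}^2$ for $\lambda\ge1$, so
\begin{equation}\label{e:scale}
H_{\lambda\delta}(K)\le H_\delta(K)\le\sqrt\lambda\,H_{\lambda\delta}(K),\qquad\lambda\ge1 .
\end{equation}
Third, if $\lambda\geq 1$ and $d\le\lambda\delta$, then $\min\{d,d^2/\delta\}\ge d^2/(\lambda\delta)$. Therefore
\begin{equation}\label{e:small}
\omega(T)\lesssim\sqrt{\lambda\delta}\,H_\delta(T)\qquad\text{whenever }\operatorname{diam}T\le\lambda\delta .
\end{equation}

By \eqref{e:scale}, the positive function $\delta\mapsto H_\delta(K)$ is continuous and non-increasing. Thus $\delta_m(K)$ is well defined, and
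\begin{equation}\label{e:fixed}
\delta_m(K)\le\delta\iff H_\delta(K)\le\delta\sqrt m .
\end{equation}
The same equivalence holds with both inequalities reversed.

We turn to \eqref{e:twoscale}. On $K_0$ we have $\rho_\delta^2\ge d/12$, so $H(K_0)\lesssim H_\delta(K)$. By \eqref{e:small} with $\lambda=2$, we have $\delta^{-1/2}\omega(K^z)\lesssim H_\delta(K)$. This is one direction.

For the other, note that Sudakov's inequality (G2) gives
\begin{equation}\label{e:sud}
\sqrt{\delta\log|K_0|}\lesssim H(K_0).
\end{equation}
For $z\in K_0$ let $Y_z=\sup_{x\in K^z}(G^\delta_x-G^\delta_z)$. This is a supremum of gaussians of variance at most $\delta$, and $\E Y_z\le\delta^{-1/2}\omega(K^z)$ by \eqref{e:compare}. The sets $K^z$ cover $K$, so by (G3),
\[
\tfrac12H_\delta(K)\le\E\max_{z\in K_0}G_z^\delta+\E\max_{z\in K_0}Y_z
\le\tfrac12H(K_0)+\delta^{-1/2}\max_{z\in K_0}\omega(K^z)+\sqrt{2\delta\log|K_0|}.
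\]
Now \eqref{e:sud} completes the proof.

\section{The Upper Bound: Proof of Theorem~\ref{t:E}, First Half}\label{s:upper}

\subsection{The Case of a Small Cap}\label{ss:cap}

The notation introduced here is used again in \S\ref{s:lower}. Let $0<\delta\le1/4$, let $z\in\Sn$, and let $T$ be a compact set with $z\in T\subset\{x:d(x,z)\le\delta\}$. Let $P$ be the orthogonal projection onto $z^\perp$, and put
\[
V=PT,\qquad r=\sup_{v\in V}|v|\le\pi\delta,\qquad S(h)=\sup_{v\in V}\ip hv,\qquad w=\E S(\gamma).
\]
Since $0\in V$, we have $S\ge0$. We claim that
\begin{equation}\label{e:w}
r\le\sqrt{2\pi}\,w,\qquad\operatorname{Var}S(\gamma)\le r^2,\qquad2w\le\omega(T)\le5w .
\end{equation}
The first inequality holds because $S(\gamma)\ge\ip\gamma v_+$ for each $v\in V$. The second is (G3), and $2w\le\omega(T)$ follows from (G1). Finally, $0\le1-\ip xz\le|Px|$ on $T$, so $|\ip{x-y}z|\le r$ for $x,y\in T$. This gives $\omega(T)\le2w+r\le5w$.

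Set $a_j=\ip{g_j}z$ and $h_j=Pg_j$. These variables are all independent, and
\begin{equation}\label{e:split}
\ip{g_j}x=a_j\ip xz+\ip{h_j}{Px},\qquad 2^{-1/2}\le\ip xz\le1\quad(x\in T).
\end{equation}
Consequently, for $x\in T$,
\begin{equation}\label{e:flip}
\varphi(x)_j\ne\varphi(z)_j\quad\Longrightarrow\quad|a_j|\le\sqrt2\,|\ip{h_j}{Px}| .
\end{equation}

The arguments of \cite{OR,DMS} control the largest $\delta m$ of the numbers $|\ip{g_j}{x-z}|$. This costs a factor $\sqrt{\log(1/\delta)}$ in the radius of the cap. We avoid the loss by weighting each hyperplane according to its distance from $z$.

\begin{lemma}\label{l:local}
For every $u>0$, with probability at least $1-2e^{-u}$,
\[
m\sup_{x\in T}\hat d(x,z)\lesssim\delta m+\delta^{-2}\omega(T)^2+u .
\]
\end{lemma}

\begin{proof}
Define
\[
b_j=\min\{1,\delta/|a_j|\},\qquad Q=\sum_{j=1}^mb_j^2,\qquad F=\sup_{v\in V}\Bigl(\sum_{j=1}^mb_j^2\ip{h_j}v^2\Bigr)^{1/2}.
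\]
Suppose that $\varphi(x)_j\ne\varphi(z)_j$. If $|a_j|\le\delta$ then $b_j=1$. Otherwise \eqref{e:flip} gives $2\delta^{-2}b_j^2\ip{h_j}{Px}^2\ge1$. Summing over $j$,
\begin{equation}\label{e:count}
m\sup_{x\in T}\hat d(x,z)\le Q+2\delta^{-2}F^2 .
\end{equation}

We have $\E b_j^2\le(2\pi)^{-1/2}\int_\R\min\{1,\delta^2/a^2\}\,da\le2\delta$. Since $e^t\le1+2t$ on $[0,1]$, it follows that $\E e^Q\le e^{4\delta m}$. Thus $Q\le4\delta m+u$ with probability at least $1-e^{-u}$.

Now condition on $a=(a_j)$. The ellipsoid $\mathcal E=\{(b_jt_j)_j:|t|\le1\}$ lies in the unit ball of $\R^m$, and $F$ is the supremum of the gaussian process
\[
X_{v,e}=\sum_je_j\ip{h_j}v,\qquad(v,e)\in V\times\mathcal E .
\]
We bound it as in Chevet's inequality. Its variances are at most $r^2$, and
\[
\E_h(X_{v,e}-X_{v',e'})^2=|e\otimes v-e'\otimes v'|^2\le2|v-v'|^2+2r^2|e-e'|^2 .
\]
Also $\E\sup_{e\in\mathcal E}\ip\gamma e\le\sqrt Q$. So (G1) gives $\E_hF\le\sqrt2\,(w+r\sqrt Q)$. By (G3), with conditional probability at least $1-e^{-u}$,
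\[
F\le\sqrt2\,\bigl(w+r\sqrt Q+r\sqrt u\bigr).
\]
Insert the bounds for $Q$ and $F$ into \eqref{e:count}, and use $r\le\pi\delta$ and $w\le\omega(T)$.
\end{proof}

\subsection{The Case of General $K$}

\begin{lemma}\label{l:upper}
If $1/m\le\delta\le1/4$ and $H_\delta(K)\le\delta\sqrt m$, then $\E\Delta_m(K)\lesssim\delta$.
\end{lemma}

\begin{proof}
Let $K_0$ be a maximal $\delta$-separated subset of $K$, and $N=|K_0|$. By \eqref{e:twoscale} and \eqref{e:sud},
\begin{equation}\label{e:three}
H(K_0)\lesssim\delta\sqrt m,\qquad\log N\lesssim\delta m,\qquad\max_{z\in K_0}\omega(K^z)^2\lesssim\delta^3m .
\end{equation}
Both $d$ and $\hat d$ satisfy the triangle inequality, so
\[
\Delta_m(K)\le\Delta_m(K_0)+2\delta+2\max_{z\in K_0}\sup_{x\in K^z}\hat d(x,z).
\]
Apply Lemma~\ref{l:local} to each $K^z$ with $u=\log N+t$. By the union bound and \eqref{e:three}, the last maximum is at most $C(\delta+t/m)$ with probability at least $1-2e^{-t}$. Its expectation is therefore $O(\delta)$.

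It remains to treat $\Delta_m(K_0)$, and we may assume $N\ge2$. Here we follow \cite[\S3.1]{BL}, and compare the empirical metric on the net with the true one. Let
\[
R=\max\{\hat d(x,y)/d(x,y):x\ne y\in K_0\}.
\]
For $x\ne y$ in $K_0$, the number $\lambda=\delta/d(x,y)$ is at most $1$, so
\[
\E e^{\lambda m\hat d(x,y)}\le(1+2\lambda d(x,y))^m\le e^{2\delta m}.
\]
By Jensen's inequality, $e^{\delta m\E R}\le N^2e^{2\delta m}$. Hence $\E R\lesssim1$.

Let $\xi_j(x,y)$ be the indicator of the event $\varphi(x)_j\ne\varphi(y)_j$. Put $Z_{x,y}=\sum_j\gamma_j\xi_j(x,y)$, with $\gamma$ independent of the $g_j$. Then $Z_{x,x}=0$, and for points of $K_0$,
\[
\E_\gamma(Z_{x,y}-Z_{x',y'})^2\le m\hat d(x,x')+m\hat d(y,y')\le Rm\bigl(d(x,x')+d(y,y')\bigr).
\]
Use (G1) to compare $Z_{x,y}$ with $\sqrt{Rm}\,(G_x+G'_y)$, where $G'$ is an independent copy of $G$. This gives $\E_\gamma\max|Z_{x,y}|\le2\sqrt{Rm}\,H(K_0)$. By symmetrization (E1),
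\[
\E\Delta_m(K_0)\lesssim m^{-1/2}H(K_0)\,\E\sqrt R\lesssim\delta.\qedhere
\]
\end{proof}

We can now prove the upper bound in Theorem~\ref{t:E}. Clearly $\Delta_m(K)\le1$. Next we show that
\begin{equation}\label{e:omega}
\E\Delta_m(K)\lesssim\omega(K).
\end{equation}
Considering a diametral pair shows that $\omega(K)\ge2\sqrt{2/\pi}\,D\ge D$. So we may assume $D\le1/4$, and use \S\ref{ss:cap} with $T=K$ and any $z\in K$. By \eqref{e:flip}, the $j$th coordinate of $\varphi$ is constant on $K$ unless $|a_j|\le\sqrt2\,(S(h_j)+S(-h_j))$. This event has probability $O(w)$. Therefore $\E\Delta_m(K)\le D+\E\sup\hat d\lesssim\omega(K)$.

Finally, let $\delta=\delta_m(K)$. We must show that $\E\Delta_m(K)\lesssim\delta$. This is trivial if $\delta>1/4$, and it is Lemma~\ref{l:upper} if $1/m\le\delta\le1/4$. If $\delta<1/m$, then $H_\delta(K)=\delta\sqrt m\le\sqrt\delta$. Since $\rho_\delta\lesssim H_\delta(K)$ on $K$, the lower bound in \eqref{e:rho2} forces $D\lesssim\delta$. Then \eqref{e:small} gives $\omega(K)\lesssim\sqrt\delta\,H_\delta(K)\le\delta$, and \eqref{e:omega} applies.

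\section{The Lower Bound: Proof of Theorem~\ref{t:E}, Second Half}\label{s:lower}

Let $K$ be non-degenerate and write $\mu=\E\Delta_m(K)$. We show that $\mu$ controls each of the two terms in \eqref{e:twoscale}. We first record what a single pair of points gives:
\begin{equation}\label{e:pair}
\mu\gtrsim\min\{D,\sqrt{D/m}\}\ge D/\sqrt m .
\end{equation}
To see this, take $x,y\in K$ with $p=d(x,y)\in[D/4,3/4]$, and let $Y=m(\hat d(x,y)-p)$. Then $\sigma^2=\E Y^2=mp(1-p)\ge mD/16$ and $\E Y^4\le3\sigma^4+\sigma^2$. H\"older's inequality gives $\E|Y|\ge\sigma^3(\E Y^4)^{-1/2}\ge\frac12\min\{\sigma,\sigma^2\}$, which proves \eqref{e:pair}.

\subsection{Scales Below $\delta$}

As in \cite{DMS,DS}, we look for a point near $z$ that lies across many of the hyperplanes passing close to $z$. Those papers find it in a convex body, by the Dvoretzky--Milman theorem. We use instead the independence of a gaussian sample mean from the residuals, which needs no assumption on the set.

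\begin{lemma}\label{l:below}
If $10/m\le\delta\le1/20$ and $\mu\le\delta$, then $\omega(K^z)\le1000\,\delta^{3/2}\sqrt m$ for every $z\in K$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{e:w} there is a finite set $T$, with $z\in T\subset K^z$, for which $w\ge200\,\delta^{3/2}\sqrt m$ in the notation of \S\ref{ss:cap}.

Let $I=\{j:|a_j|\le20\delta\}$ and $k=|I|$. As $20\delta\le1$, the probability that $j\in I$ lies between $13\delta$ and $16\delta$. By Chebyshev's inequality and $\delta m\ge10$, with probability at least $0.9$,
\begin{equation}\label{e:k}
8\delta m\le k\le25\delta m .
\end{equation}
Condition on a vector $a$ that satisfies \eqref{e:k} and has no zero entry. Put $\epsilon_j=\sgn a_j$ and
\[
h=-k^{-1/2}\sum_{j\in I}\epsilon_jh_j,\qquad\eta_j=\epsilon_jh_j+k^{-1/2}h\quad(j\in I).
\]
Then $h$ is a standard gaussian vector in $z^\perp$. The $\eta_j$ are centered, jointly gaussian with $h$, and uncorrelated with it. So they are independent of $h$.

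By \eqref{e:w} and Chebyshev's inequality,
\[
\Prob\bigl(S(h)\le w/2\bigr)\le4\pi^2\delta^2/w^2<0.1 .
\]
Condition further on a value of $h$ with $S(h)>w/2$. By \eqref{e:k}, $k^{-1/2}S(h)>20\delta$. Choose $x\in T$, depending only on $h$, with $\ip h{Px}=S(h)$. For $j\in I$, \eqref{e:split} gives
\[
\epsilon_j\ip{g_j}x=|a_j|\ip xz-k^{-1/2}S(h)+\ip{\eta_j}{Px}<\ip{\eta_j}{Px}.
\]
The right side is conditionally symmetric. Hence, for each $j\in I$, we have $\varphi(x)_j\ne\varphi(z)_j$ with conditional probability at least $1/2$. It follows that
\[
\E\bigl[\Delta_m(K)\mid a,h\bigr]\ge\frac k{2m}-d(x,z)\ge3\delta .
\]
Thus $\mu\ge0.81\cdot3\delta>\delta$, a contradiction.
\end{proof}

\subsection{Scales Above $\delta$}

Symmetrization bounds a Bernoulli process by $\mu$, whereas $H(K_0)$ refers to a gaussian one. In general the gaussian supremum can be much the larger. On a separated set it is not, because the $\ell^1$ part of the Bednorz--Lata{\l}a decomposition is too small to affect distances.

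\begin{lemma}\label{l:above}
There is an absolute constant $L\ge10$ such that, if $\delta\ge L\mu$, then every $\delta$-separated set $K_0\subset K$ satisfies $H(K_0)\le\delta\sqrt m$.
\end{lemma}

\begin{proof}
Fix $x_0\in K$. For $x\in K_0$ let $t_x\in\{0,1\}^m$ be the indicator of $\{j:\varphi(x)_j\ne\varphi(x_0)_j\}$. Let $\varepsilon$ be a vector of independent random signs, and put
\[
\beta=\E_\varepsilon\max_{x\in K_0}\ip\varepsilon{t_x}\ge0 .
\]
Each coordinate of $t_x$ has mean $d(x,x_0)\le D$. Centering the coordinates and using (E1) and \eqref{e:pair}, we get
\[
\E\beta\le2m\mu+D\sqrt m\le C_1m\mu .
\]
By Markov's inequality there is a realization of the $g_j$ for which both $\Delta_m(K)\le3\mu$ and $\beta\le3C_1m\mu$. Fix it. Let $L_0$ be the constant in (E4), and take $L=\max\{10,48C_1L_0\}$. Then $\Delta_m(K)\le\delta/2$ and $L_0\beta\le\delta m/16$. By (E4) we can write $t_x=p_x+q_x$, where
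\begin{equation}\label{e:dec}
\max_{x\in K_0}\|p_x\|_1\le\frac{\delta m}{16},\qquad\E\max_{x\in K_0}\ip\gamma{q_x}\le\frac{\delta m}{16}.
\end{equation}

Let $x\ne y$ be points of $K_0$, and let $J$ be the set of coordinates where $t_x$ and $t_y$ differ. Then
\[
|J|=m\hat d(x,y)\ge\tfrac12md(x,y)\ge\tfrac12\delta m .
\]
So $\|p_x-p_y\|_1\le|J|/4$, and hence $\sum_{j\in J}|(q_x-q_y)_j|\ge\frac34|J|$. By the Cauchy--Schwarz inequality,
\[
|q_x-q_y|^2\ge\tfrac9{16}|J|\ge\tfrac14md(x,y).
\]
Now (G1) and \eqref{e:dec} give $\frac12\sqrt m\;\E\max_{x\in K_0}G_x\le\delta m/16$, which proves the lemma.
\end{proof}

\subsection{Conclusion of the Proof}

Take $\delta=L\max\{\mu,1/m\}$. If $\delta\le1/20$, then Lemmas~\ref{l:below} and~\ref{l:above}, with \eqref{e:twoscale}, give $H_\delta(K)\le C\delta\sqrt m$ for an absolute $C\ge1$. By \eqref{e:scale} and \eqref{e:fixed}, it follows that $\delta_m(K)\le C\delta$. So, whether or not $\delta\le1/20$,
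\begin{equation}\label{e:almost}
\min\{1,\delta_m(K)\}\lesssim\max\{\mu,1/m\}.
\end{equation}
To remove the term $1/m$, we show that
\begin{equation}\label{e:tiny}
\mu\ge c_0\min\{\omega(K),1/m\}.
\end{equation}
This is enough. If $\mu\ge c_0/m$, the theorem follows from \eqref{e:almost}. Otherwise \eqref{e:tiny} gives $\mu\ge c_0\omega(K)$.

If $D\ge1/(4m)$, then \eqref{e:tiny} follows from \eqref{e:pair}. Suppose that $D<1/(4m)$, and use \S\ref{ss:cap} with $T=K$ and any $z\in K$. By \eqref{e:w}, $\E S(h_j)^2\lesssim w^2$. The Paley--Zygmund inequality gives $\Prob(S(h_j)\ge w/2)\gtrsim1$. So the independent events
\[
A_j=\{-S(h_j)<a_j<0\}
\]
each have probability at least $c\min\{w,1\}$, and their union has probability at least $c'\min\{mw,1\}$. On $A_j$, the point $x\in K$ that attains $S(h_j)$ satisfies $\ip{g_j}x\ge a_j+S(h_j)>0>\ip{g_j}z$, by \eqref{e:split}. Then $\Delta_m(K)\ge1/m-D\ge3/(4m)$. Since $w\ge\omega(K)/5$, this proves \eqref{e:tiny}, and with it Theorem~\ref{t:E}.

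\subsection{Proof of Theorem~\ref{t:RIP}}

Let $\lambda>1$ be a large absolute constant.

Suppose that $K$ is arbitrary and $m\ge\lambda^3\delta^{-2}H_\delta(K)^2$. By \eqref{e:scale},
\[
H_{\delta/\lambda}(K)\le\sqrt\lambda\,H_\delta(K)\le(\delta/\lambda)\sqrt m .
\]
So $\delta_m(K)\le\delta/\lambda$, and Theorem~\ref{t:E} gives $\E\Delta_m(K)\le\delta/100$. Sufficiency follows from Markov's inequality and (E2).

For necessity we may assume that $K$ is finite. Indeed, we can pass to a finite subset that retains a diametral pair, a pair witnessing non-degeneracy, and half of $H_\delta(K)$. Suppose that $m\le\lambda^{-3}\delta^{-2}H_\delta(K)^2$ and $D\ge\lambda\delta$. By \eqref{e:scale}, $H_{\lambda\delta}(K)\ge\lambda\delta\sqrt m$, so $\delta_m(K)\ge\lambda\delta$. Also $\min\{1,\omega(K)\}\ge D\ge\lambda\delta$. Theorem~\ref{t:E} now gives $\mu\ge3\delta$, and (E2) gives $\Prob(\Delta_m(K)\le\delta)\le e^{-\delta^2m}$.

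It remains to bound the probability of failure below by a constant. If $D\le1/(2m)$, then $\Delta_m(K)\ge D>\delta$ always, because $\hat d$ takes values in $\frac1m\mathbb Z$. Otherwise $\mu\gtrsim1/m$ by \eqref{e:pair}, so (E3) gives $\E\Delta_m(K)^2\lesssim\mu^2$. By the Paley--Zygmund inequality, $\Delta_m(K)\ge\mu/2>\delta$ with probability at least $c$.

\subsection{Remarks}\label{ss:remarks}

For non-degenerate $K$, the hemisphere mean width is, up to absolute factors, the best constant in the rate $m^{-1/2}$:
\[
\sup_{m\ge1}\sqrt m\;\E\Delta_m(K)\simeq H(K).
\]
Indeed, $\delta_m(K)$ decreases to $0$ as $m\to\infty$, and $\sqrt m\,\delta_m(K)=H_{\delta_m(K)}(K)$ increases to $H(K)$.

A cap $K$ of radius $\alpha\le1/2$ shows the two regimes. One has $\omega(K)\simeq\alpha\sqrt n$. For $\epsilon\le\sqrt\alpha$, the covering number of $K$ at radius $\epsilon$ in the metric $\sqrt d$ is at most $(C\alpha/\epsilon^2)^{n+1}$. So (G4) gives $H(K)\lesssim\sqrt{\alpha n}$. By \eqref{e:compare}, \eqref{e:scale} and \eqref{e:small},
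\begin{equation}\label{e:capwidth}
H(K)\simeq\sqrt{\alpha n},\qquad H_\delta(K)\simeq\sqrt n\,\min\{\sqrt\alpha,\ \alpha/\sqrt\delta\}.
\end{equation}
Thus $\delta_m(K)\simeq(\alpha^2n/m)^{1/3}$ for $m\le n/\alpha$, and $\delta_m(K)\simeq(\alpha n/m)^{1/2}$ for $m\ge n/\alpha$.

\section{Arbitrary Maps: Proof of Theorem~\ref{t:any}}\label{s:any}

In the Hamming cube, a point that lies almost on a geodesic between two others is almost determined by the coordinates where those two differ. On the sphere, there are exponentially many well separated points that lie almost on a given geodesic. We compare these two facts.

Let $0<\delta\le2^{-9}$, and set $\alpha=256\delta$, $\tau=16\delta$ and $\sigma=\sin\pi\tau$. Note that $32\delta\le\sigma\le16\pi\delta$. In $\R^{n+1}=\R\times\R\times\R^{n-1}$, consider the unit vectors
\[
p_\pm=(\cos\pi\alpha,\ \pm\sin\pi\alpha,\ 0),\qquad y_u=\bigl(\sqrt{1-\sigma^2|u|^2},\ 0,\ \sigma u\bigr),\quad|u|\le1 .
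\]

\begin{lemma}\label{l:mid}
Let $U$ be a subset of the unit ball of $\R^{n-1}$ whose points are at mutual Euclidean distance at least $1/2$. If $K$ contains $p_+$, $p_-$ and $y_u$ for all $u\in U$, then
\[
m_*(K,\delta)\ge\frac{\log_2|U|}{513\,\delta}.
\]
\end{lemma}

\begin{proof}
We have $d(p_+,p_-)=2\alpha$. The function $t\mapsto\cos\sqrt t$ is convex on $[0,\pi^2]$, so
\[
\ip{y_u}{p_\pm}\ge\cos\pi\alpha\,\cos\pi\tau=\tfrac12\bigl(\cos\pi(\alpha+\tau)+\cos\pi(\alpha-\tau)\bigr)\ge\cos\bigl(\pi\sqrt{\alpha^2+\tau^2}\bigr).
\]
Therefore $d(y_u,p_\pm)\le\alpha+\tau^2/(2\alpha)=\alpha+\delta/2$.

Let $f:K\to\{-1,1\}^m$ have the $\delta$-RIP, and let $J$ be the set of coordinates where $f(p_+)$ and $f(p_-)$ differ. Then $|J|\le(2\alpha+\delta)m=513\,\delta m$. Let $\nu(u)$ be the number of $j\notin J$ for which $f(y_u)_j\ne f(p_+)_j$. Counting one coordinate at a time,
\begin{align*}
\frac{2\nu(u)}m&=d_H(f(y_u),f(p_+))+d_H(f(y_u),f(p_-))-d_H(f(p_+),f(p_-))\\
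&\le2\bigl(\alpha+\tfrac32\delta\bigr)-(2\alpha-\delta)=4\delta .
\end{align*}
If $f(y_u)$ and $f(y_{u'})$ agree on $J$, their Hamming distance is at most $(\nu(u)+\nu(u'))/m\le4\delta$, and so $d(y_u,y_{u'})\le5\delta$. But for distinct $u,u'\in U$,
\[
d(y_u,y_{u'})\ge\sigma|u-u'|/\pi\ge16\delta/\pi>5\delta .
\]
Thus the restrictions of the $f(y_u)$ to $J$ are distinct, and $|U|\le2^{|J|}$.
\end{proof}

\subsection{The Case of Caps}

The cap $K$ of radius $\alpha$ about $(1,0,0)$ contains $p_\pm$ and every $y_u$. A maximal $U$ as in Lemma~\ref{l:mid} has at least $2^{n-1}$ elements, by comparison of volumes. So $m_*(K,\delta)\gtrsim n/\delta$. By \S\ref{ss:remarks}, both $\delta^{-3}\omega(K)^2$ and $\delta^{-2}H(K)^2$ are comparable to $n/\delta$. Corollary~\ref{c:conj} supplies the upper bound.

\subsection{The Case of Approximately Sparse Vectors}

We have $\omega(K_{n,s})\le2\sqrt s\,\E\|\gamma\|_\infty\lesssim\sqrt{s\log n}$, so the upper bound again follows from Corollary~\ref{c:conj}.

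For the lower bound, let $k=\lfloor s/(32\pi\delta)^2\rfloor$. Then $k\simeq s\delta^{-2}$ and $k\le10^{-4}\sqrt n$. A random $k$-subset of $\{1,\dots,n-1\}$ shares at least $k/2$ elements with a fixed one with probability at most $2^k(k/(n-1))^{k/2}\le n^{-k/4}$. A greedy choice therefore gives at least $n^{k/4}$ such subsets, any two of which share fewer than $k/2$ elements. Let $U$ consist of their indicator vectors divided by $\sqrt k$. These are unit vectors at mutual distance at least $1$. For $u\in U$,
\[
\|y_u\|_1\le1+\sigma\sqrt k\le1+\tfrac12\sqrt s\le\sqrt s ,
\]
and $\|p_\pm\|_1\le\sqrt2$. So Lemma~\ref{l:mid} applies to $K_{n,s}$, and gives
\[
m_*(K_{n,s},\delta)\gtrsim\delta^{-1}k\log n\simeq\delta^{-3}s\log n .
\]
This completes the proof of Theorem~\ref{t:any}.

\medskip
The one bit map is not optimal among all maps for every set. On the circle, $O(\delta^{-1})$ equally spaced lines give the $\delta$-RIP, while $\varphi$ needs about $\delta^{-2}$. We do not determine $m_*(K,\delta)$ for general $K$.

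\section{Background on Stochastic Processes}\label{s:back}

\subsection{Gaussian Processes}

Let $(X_t)$ and $(X'_t)$ be bounded, separable, centered gaussian processes on the same index set. By symmetry, $\E\sup_{s,t}(X_s-X_t)=2\E\sup_tX_t$. If $X$ vanishes at some index, then $\E\sup_t|X_t|\le2\E\sup_tX_t$. The following facts can be found in \cite{BLM,LT}.

\begin{description}
\item[(G1) Sudakov--Fernique] If $\E(X_s-X_t)^2\le\E(X'_s-X'_t)^2$ for all $s,t$, then $\E\sup_tX_t\le\E\sup_tX'_t$.

\item[(G2) Sudakov] If there are $N$ indices such that $\E(X_s-X_t)^2\ge\epsilon^2$ for any two of them, then $\E\sup_tX_t\gtrsim\epsilon\sqrt{\log N}$.

\item[(G3) Concentration] Let $Y=\sup_tX_t$, and suppose that $\E X_t^2\le\sigma^2$ for all $t$. Then $\E e^{\lambda(Y-\E Y)}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. In particular, $\operatorname{Var}Y\le\sigma^2$ and $\Prob(Y>\E Y+\sigma\sqrt{2u})\le e^{-u}$. For $N$ such suprema, not necessarily independent, $\E\max_iY_i\le\max_i\E Y_i+\sigma\sqrt{2\log N}$.

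\item[(G4) Dudley] If $N(\epsilon)$ is the covering number of the index set in the metric $\|X_s-X_t\|_{L^2}$, then $\E\sup_tX_t\lesssim\int_0^\infty\sqrt{\log N(\epsilon)}\,d\epsilon$.
\end{description}

\subsection{Empirical and Bernoulli Processes}

Let $X_1,\dots,X_m$ be independent centered random vectors in a finite dimensional normed space. Let $\varepsilon_j$ be random signs and $\gamma_j$ standard gaussians, all independent of each other and of the $X_j$.

\begin{description}
\item[(E1) Symmetrization] \cite[Lemma 6.3 and \S4.2]{LT} One has
\[
\tfrac12\E\Bigl\|\sum_j\varepsilon_jX_j\Bigr\|\le\E\Bigl\|\sum_jX_j\Bigr\| .
\]
If $X_j=\xi_j-\E\xi_j$, then
\[
\E\Bigl\|\sum_jX_j\Bigr\|\le2\E\Bigl\|\sum_j\varepsilon_j\xi_j\Bigr\|\le\sqrt{2\pi}\,\E\Bigl\|\sum_j\gamma_j\xi_j\Bigr\|.
\]

\item[(E2) Bounded differences] \cite[Theorem 6.2]{BLM} Changing one $g_j$ changes $\Delta_m(K)$ by at most $1/m$. Hence each of the events $\pm(\Delta_m(K)-\E\Delta_m(K))\ge t$ has probability at most $e^{-2mt^2}$, for $t>0$.

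\item[(E3) Hoffmann-J{\o}rgensen] \cite[Theorem 6.20]{LT} If $\|X_j\|\le1$ for all $j$, then $(\E\|\sum_jX_j\|^2)^{1/2}\lesssim\E\|\sum_jX_j\|+1$.

\item[(E4) Bednorz--Lata{\l}a] \cite[Theorem 1.1]{BeL} There is an absolute constant $L_0$ with the following property. If $T\subset\R^m$ is finite and $\beta=\E\max_{t\in T}\ip\varepsilon t$, then $T\subset T_1+T_2$, where
\[
\sup_{t\in T_1}\|t\|_1\le L_0\beta,\qquad\E\sup_{t\in T_2}\ip\gamma t\le L_0\beta .
\]
\end{description}

We have also used the Paley--Zygmund inequality, in the form $\Prob(Y\ge\frac12\E Y)\ge(\E Y)^2/(4\E Y^2)$ for $Y\ge0$.

\begin{thebibliography}{99}

\bibitem{BM} D.~Bartl and S.~Mendelson, \emph{Empirical approximation of the gaussian distribution in $\R^d$}, arXiv:2309.02013.

\bibitem{BeL} W.~Bednorz and R.~Lata{\l}a, \emph{On the boundedness of Bernoulli processes}, Ann. of Math. (2) \textbf{180} (2014), 1167--1203.

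\bibitem{BL} D.~Bilyk and M.~T. Lacey, \emph{Random tessellations, restricted isometric embeddings, and one bit sensing}, arXiv:1512.06697.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BB} P.~T. Boufounos and R.~G. Baraniuk, \emph{1-bit compressive sensing}, 42nd Annual Conference on Information Sciences and Systems, 2008, 16--21.

\bibitem{CMY} J.~Chen, A.~Mazumdar and M.~Yuan, \emph{Near-optimal lower bounds on one-bit compressed sensing of approximately sparse signals}, arXiv:2607.06750.

\bibitem{DM} S.~Dirksen and S.~Mendelson, \emph{Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing}, J. Eur. Math. Soc. \textbf{23} (2021), 2913--2947.

\bibitem{DMS} S.~Dirksen, S.~Mendelson and A.~Stollenwerk, \emph{Sharp estimates on random hyperplane tessellations}, arXiv:2201.05204.

\bibitem{DS} S.~Dirksen and N.~Q.~D. Strachan, \emph{A resolution of the Gaussian hyperplane tessellation conjecture on the sphere}, arXiv:2508.05194.

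\bibitem{JLBB} L.~Jacques, J.~N. Laska, P.~T. Boufounos and R.~G. Baraniuk, \emph{Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors}, IEEE Trans. Inform. Theory \textbf{59} (2013), 2082--2102.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{OR} S.~Oymak and B.~Recht, \emph{Near-optimal bounds for binary embeddings of arbitrary sets}, arXiv:1512.04433.

\bibitem{PV} Y.~Plan and R.~Vershynin, \emph{Dimension reduction by random hyperplane tessellations}, Discrete Comput. Geom. \textbf{51} (2014), 438--461.

\end{thebibliography}

\end{document}
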